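# Gaussian Fourier Coefficients and a Calibrated Test of Chaotic Scattering at Any Degree of Resonance Overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any fixed number of Fourier coefficients of a chaotic scattering matrix, taken over a window of $L$ resonances, become independent Gaussians for large $L$. This holds for every coupling strength and every absorption. For transmission through an absorbing cavity, the error is at most of order $(\ln L)^3/\sqrt L$. Sums over many coefficients need not behave like sums of independent terms, and we find their limit law. It yields a test of random-matrix theory that has an asymptotically exact level and resolves discrepancies of order $L^{-1/2}$. With suitable weights, the test rejects any Hamiltonian made of two or more independent GOE blocks.

---

Chaotic scattering with time-reversal invariance is modeled by coupling a Hamiltonian from the Gaussian Orthogonal Ensemble (GOE) to open channels. Verbaarschot, Weidenmüller and Zirnbauer (VWZ) calculated the autocorrelation function of the resulting $S$ matrix [1]. Dietz *et al.* [2] tested that formula in a microwave billiard with weakly overlapping resonances. They observed that the Fourier coefficients of $S$ are nearly Gaussian although $S$ is not, and they built their test on this observation. The fit failed when a second vertical mode appeared, which they attributed, from simulations, to a block-diagonal Hamiltonian.

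The Gaussian law has since been confirmed with further data [3], but we know of no derivation. Exact results cover the distribution of $S$ at one energy [4] and its approach to a Gaussian for strong overlap [5]. Fourth-order correlations have been studied in a Breit–Wigner approximation [6]. The classical limit theorems for Fourier coefficients require integrable correlations [7], whereas the VWZ function decays like the inverse energy difference. The theorem of Peligrad and Wu [8] concerns almost every fixed time and does not cover neighboring coefficients or their sums. General results for nonlinear statistics of point processes [9] require a faster decay of correlations than the GOE has. Here we derive the Gaussian law for the full $S$ matrix and use the same method to construct a sharper test.

*Model.* Energies are measured in units of the mean level spacing, and times in units of the Heisenberg time. The Hamiltonian consists of $m\ge1$ independent GOE blocks. The levels of block $j$ form the bulk GOE point process with density $p_j>0$, where $\sum_jp_j=1$. Level $E_n$ couples to $\Lambda\ge2$ antennas through independent real centered Gaussians $w_{na}$, of variance $\sigma_{ja}$ in block $j$. We assume $x_a=\sum_jp_j\sigma_{ja}>0$ and put

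$$
S=\frac{1-Z}{1+Z},\qquad Z(E)=\sum_n w_nw_n^{T}f(E-E_n),\qquad f(E)=\frac{i}{\pi(E+i\tau/4\pi)} .\tag{1}
$$

The sum is the limit $R\to\infty$ of the sum over $|E_n|\le R$. The absorption $\tau$ is the parameter $\tau_{\rm abs}$ of Ref. [2], and $\tau=0$ denotes the boundary value. The average $S$ matrix is diagonal with entries $r_a=(1-x_a)/(1+x_a)$, and the transmission coefficients are $T_a=1-r_a^2$.

With $S^{\rm fl}=S-\langle S\rangle$, we write

$$
\langle S^{\rm fl}_{ab}(E+\epsilon)S^{{\rm fl}*}_{cd}(E)\rangle=\int dt\,\tilde C_{ab,cd}(t)\,e^{2\pi i\epsilon t},\qquad \tilde C_{ab}=\tilde C_{ab,ab}.
$$

For $m=1$, Eq. (1) is the large-matrix limit of the VWZ model. Then $\tilde C_{ab}=\tilde C^{\rm VWZ}_{ab}$ is the Fourier transform of the triple integral in Eq. (2) of Ref. [2]. We use only one property of that integral: its integrand is positive at $\epsilon=0$, so $\tilde C^{\rm VWZ}_{ab}(t)>0$ for $t>0$.

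The Fourier coefficients are the values at $t_k=k/L$ of

$$
F(t)=L^{-1/2}\int_0^L dE\,S^{\rm fl}(E)\,e^{-2\pi iEt}.
$$

A *weight* is a smooth real function $g$ with compact support in $t>0$. The fits below use the measurable quantities

$$
\hat r_a=\frac1L\int_0^L dE\,{\rm Re}\,S_{aa}(E),\qquad Q_{ab}[g]=\frac1L\sum_k g(t_k)|F_{ab}(t_k)|^2 .
$$

*Results.* The model parameters are fixed as $L\to\infty$. Constants $c$ may depend on them and may change from line to line.

**(A)** Let $\tau\ge0$. The densities $\tilde C_{ab,cd}$ exist and are continuous for $t>0$. Take a fixed number of distinct indices $k$ such that each $t_k$ has a limit $t\in(0,\infty)$. The limits may coincide. Then the matrices $F(t_k)$ converge in law to independent circular complex Gaussians with covariances $\tilde C_{ab,cd}(t)$. On any compact interval of positive times where $\tilde C_{ab}>0$, the histogram of $F_{ab}(t_k)/\tilde C_{ab}(t_k)^{1/2}$ from a single spectrum converges in probability to the standard complex Gaussian.

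**(B)** Let $\tau>0$, $a\ne b$ and $L\ge2$. Let $v$ be the variance of $Y={\rm Re}[e^{i\theta}F_{ab}(t)]$, which tends to $\tilde C_{ab}(t)/2$ for $t>0$. Uniformly in $t$ and $\theta$, the total-variation distance to the Gaussian obeys

$$
d_{\rm TV}\big(Y,\mathcal N(0,v)\big)\le \frac{c\,(\ln L)^3}{v\sqrt L}. \tag{2}
$$

**(C)** Let $\tau>0$. Any finite set of errors $\sqrt L(\hat r_a-r_a)$ and $\sqrt L\,(Q_{ab}[g]-\int g\tilde C_{ab})$ has a centered Gaussian limit. Errors from disjoint windows of length $L$, even adjacent ones, become independent. For $m=1$, $a\neq b$ and weak antennas (all $x_c\to0$), at any fixed $\tau>0$,

$$
\lim_{x\to0}\lim_{L\to\infty}L\,{\rm Var}\,\frac{Q_{ab}[ge^{\tau t}]}{T_aT_b}
=\int g^2+\iint dt\,dt'\,g(t)g(t')\big[8-b_2(t-t')-b_2(t+t')\big]. \tag{3}
$$

Here $b_2$ is the GOE two-level form factor, which satisfies $0<b_2\le1$ and $b_2(t)=1-2|t|+O(t^2)$ [10].

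**(D)** Let $m\ge2$ and $t_0>0$. There is no real value of the absorption for which the VWZ formula, with the same $r_a$, reproduces all $\tilde C_{ab}$ on $0<t<t_0$. Moreover, let $P_{ab}(s)$ denote $\langle|S^{\rm fl}_{ab}|^2\rangle$ at absorption $s$. If all blocks couple equally, $\sigma_{ja}=x_a$, then

$$
P_{ab}(s)-P^{\rm VWZ}_{ab}(s)=2(m-1)\,\delta_{ab}\,T_a^2\,s^{-2}+o(s^{-2}),\qquad s\to\infty. \tag{4}
$$

*Theory.* The expansion of $S$ in powers of $Z$ need not converge. We therefore prove a variance bound that allows us to replace $S$ by an approximating polynomial, uniformly in $L$. Polynomials are then treated by cumulants. We take $\tau>0$ unless stated otherwise.

**1. Two inequalities.** Let $\xi_n$ denote a level together with its block label and amplitudes, and let $\rho$ be the mean density of the $\xi_n$. Let $\delta_nY$ be the change of a quantity $Y$ when $\xi_n$ is deleted. For real $u$ and square-integrable $Y$ that involve only levels in a bounded interval,

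$$
\Big\langle e^{\sum_nu(\xi_n)}\Big\rangle\le e^{\int(e^u-1)d\rho},\qquad
{\rm Var}\,Y\le\Big\langle\sum_n|\delta_nY|^2\Big\rangle. \tag{5}
$$

The proof adapts the "trickle-down" argument for discrete log-concave measures [11]. Log-concavity has recently been applied to linear eigenvalue statistics in Ref. [12].

Start with one block of finite dimension $N$. In random order, its points have a law proportional to $\prod_{i<j}|E_i-E_j|\prod_i\nu(d\xi_i)$. This form is preserved under conditioning on some points and under reweighting of $\nu$. We claim that all these laws satisfy

$$
{\rm Cov}\big(u(\xi_1),u(\xi_2)\big)\le0 . \tag{6}
$$

It suffices to take $u$ bounded with $\langle u\rangle=0$. For $N=2$, choose a constant $u_0$ such that $\lambda=(u-u_0)\nu$ has total mass zero. Then $\langle u(\xi_1)u(\xi_2)\rangle+u_0^2$ is a positive multiple of

$$
\iint|E-E'|\,d\lambda\,d\lambda'=-2\int dy\,\lambda(E\le y)^2\le0 .
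$$

For $N>2$, define the self-adjoint contraction $(\mathcal Tu)(\xi)=\langle u(\xi_2)\,|\,\xi_1=\xi\rangle$. The case $N-1$, applied conditionally on $\xi_3$, gives $\mathcal T\le\mathcal T^2$. Hence the spectrum lies in $[-1,0]\cup\{1\}$. The pair density is positive almost everywhere, so only constants have eigenvalue 1. This proves Eq. (6).

For bounded $u$, put $U=e^u-1$ and $\psi(z)=\ln\langle\prod_i(1+zU(\xi_i))\rangle$ for $0\le z\le1$. In the law reweighted by this product, and with $V=U/(1+zU)$, Eq. (6) gives

$$
\psi''=N(N-1)\langle V(\xi_1)V(\xi_2)\rangle-N^2\langle V\rangle^2\le0 .
$$

Thus $\psi(1)\le\psi'(0)$, which is the first inequality.

For the second, take $Y$ real and put $Y_k=\langle Y|\xi_1,\dots,\xi_k\rangle$ and $d_k=\langle(Y_k-Y_{k-1})^2\rangle$. Condition on $\xi_1,\dots,\xi_{k-1}$ and write $Y_k-Y_{k-1}=u(\xi_k)$. Symmetry and Eq. (6) give

$$
\langle(Y_{k+1}-Y_k)u(\xi_{k+1})\rangle=\langle u^2\rangle-\langle u(\xi_k)u(\xi_{k+1})\rangle\ge\langle u^2\rangle .
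$$

By Cauchy–Schwarz, $d_{k+1}\ge d_k$. Therefore ${\rm Var}\,Y=\sum_kd_k\le Nd_N\le N\langle|\delta_NY|^2\rangle$.

As $N\to\infty$, the GOE correlation functions converge locally uniformly [10]. The first inequality bounds all exponential moments of local level counts. Hence the local laws converge in total variation, and Eq. (5) passes to the limit for bounded $u$ and $Y$. Truncation removes the boundedness assumption. Independence and subadditivity of the variance extend the result to $m$ blocks.

For $Y=\sum_nw_{na}w_{nb}u(E_n)$, the first inequality gives $\langle e^{z(Y-\langle Y\rangle)}\rangle\le e^{cz^2\|u\|_2^2}$ when $|z|\,\|u\|_\infty\le1/c$. In particular,

$$
\langle|Y-\langle Y\rangle|^p\rangle^{1/p}\le c_p(\|u\|_2+\|u\|_\infty). \tag{7}
$$

So the sum in Eq. (1) converges in every $p$th mean, with $\langle Z\rangle=X={\rm diag}(x_a)$. For small $\kappa>0$, $\langle e^{\kappa|Z|}\rangle$ is bounded uniformly in $R$ and $|E|\le R/2$.

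Equation (7) also holds at finite $N$. Together with the evenness of the level density, it makes distant levels negligible uniformly in $N$. In the GOE eigenbasis, the fixed orthogonal coupling vectors of Ref. [1] are Gaussian up to a $\Lambda\times\Lambda$ normalization matrix that tends to the identity. This identifies Eq. (1) with the VWZ model for $m=1$.

**2. The variance bound.** An *observable* is a process

$$
\Phi(E)=\int d\omega(\epsilon)\,\phi\big(Z(E+\epsilon_1),\dots,Z(E+\epsilon_l)\big).
$$

Here $\omega$ is a finite complex measure, and $\phi$ is a smooth function of the real and imaginary parts with polynomially bounded derivatives.

The matrix $Z$ lies in the convex cone ${\rm Re}\,Z\ge0$. All derivatives of $S$ with respect to $Z$ are bounded for ${\rm Re}\,Z\ge-1/2$. After a smooth cutoff outside the cone, polynomials in the elements of $S$ and $S^*$ are therefore observables. Define

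$$
\|\phi\|=\sup_{\rm cone}\,e^{-\kappa|Z|}\big(|\phi|+|\nabla\phi|+|\nabla^2\phi|\big).
$$

We claim that for small enough $\kappa$, and any $|h|\le1$ supported in an interval of length $L\ge1$,

$$
{\rm Var}\int dE\,h(E)\Phi(E)\le cL\,\|\omega\|^2\|\phi\|^2, \tag{8}
$$

where $\|\omega\|$ is the total variation.

By Minkowski's inequality it suffices to treat fixed shifts, with $c$ independent of them. We work with a large cutoff $R$ and remove it afterwards. Deleting level $n$ subtracts $w_nw_n^Tf(E+\epsilon_i-E_n)$ from the $i$th argument of $\phi$, which stays in the cone. For $Y=\int h\Phi$, Taylor's formula about the undeleted configuration gives

$$
|\delta_nY|\le q_n\sum_{(k,u)}|(k*u)(E_n)|,\qquad q_n=c(1+|w_n|^4)e^{c\kappa|w_n|^2}.
$$

The sum is finite. In the first-order terms, $k$ is $f$ or $f^*$, and $u$ is a translate of $h\,\partial\phi$. In the remainder, $k=|f|^2$, and $u$ is a translate of $|h|\,\|\phi\|e^{\kappa|Z|}$. Each $u$ is the same for all $n$, is supported in an interval of length $L$, and obeys $\langle|u|^4\rangle\le c\|\phi\|^4$.

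The real and imaginary parts of $f$ are the Poisson kernel and its conjugate. By M. Riesz's theorem on the Hilbert transform, convolution with $k$ is bounded on $L^4(\mathbb R)$. So is convolution with the integrable function $k'$. Let $v_I$ be the supremum of $|k*u|$ on the unit cell $I$. Then

$$
\sum_I\langle v_I^4\rangle\le c\Big\langle\int|k*u|^4+|k'*u|^4\Big\rangle\le cL\|\phi\|^4 .
$$

For small $\kappa$, the sum $\sum_{E_n\in I}q_n^2$ has a bounded second moment. Hence

$$
\Big\langle\sum_nq_n^2|(k*u)(E_n)|^2\Big\rangle\le c\sum_I\langle v_I^4\rangle^{1/2}.
$$

By Cauchy–Schwarz, the $O(L)$ cells within distance $L$ of the supporting interval contribute at most $cL\|\phi\|^2$. A cell at distance $y>L$ contributes at most $c\|\phi\|^2L^2/y^2$, and these terms have a sum of the same order. Equation (5) now gives Eq. (8).

**3. Polynomials.** We use the cumulant method [7,13], with the convention $u(E)=\int dt\,\hat u(t)e^{2\pi iEt}$. Then $\hat f(t)=2e^{-\tau t/2}$ for $t>0$, and $\hat f(t)=0$ for $t<0$.

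For $l\ge2$, the GOE $l$-level cluster function is the sum over cyclic orders of $\frac12{\rm tr}[A(y_1-y_2)\cdots A(y_l-y_1)]$ [10], where

$$
\hat A(t)=\begin{pmatrix}\chi&2\pi it\,\chi\\ (\chi-1)/(2\pi it)&\chi\end{pmatrix}
$$

and $\chi$ is the indicator of $|t|<1/2$. Its Fourier transform $b_l$ is thus a sum of integrals of products of $l$ translated entries of $\hat A$. These entries lie in $L^l(\mathbb R)$. Hölder's inequality and continuity of translation show that $b_l$ is bounded and continuous. We put $b_1=1$.

Let $Y_i=\sum_n\alpha_i(w_n)u_i(E_n)$, where each $\alpha_i$ is a product of two amplitudes. For $l\ge2$ the joint cumulant is

$$
{\rm cum}(Y_1,\dots,Y_l)=\int d^lt\;\delta\Big(\sum_it_i\Big)B_l(t)\prod_i\hat u_i(t_i),\qquad B_l(t)=\sum_jp_jB_l^{(j)}(t/p_j), \tag{9}
$$

$$
B_l^{(j)}(t)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}\,b_{|\mathcal P|}\big((t_J)_{J\in\mathcal P}\big)\prod_{J\in\mathcal P}\Big\langle\prod_{i\in J}\alpha_i\Big\rangle_j . \tag{10}
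$$

Here $\mathcal P$ runs over the partitions of $\{1,\dots,l\}$, which record the factors that share a level, and $t_J=\sum_{i\in J}t_i$. The functions $B_l$ are bounded and continuous. Equation (9) holds first for Schwartz functions. It extends to translates of $f$ and $f^*$ by dominated approximation of $\hat f$ and Eq. (7).

Now let $\Phi_1,\dots,\Phi_p$ be observables whose $\phi$ are monomials in the entries of $Z-X$ and their conjugates. The rule for cumulants of products [7] gives

$$
{\rm cum}\Big(\int h_1\Phi_1,\dots,\int h_p\Phi_p\Big)=\int d^pt\;\delta\Big(\sum_it_i\Big)W(t)\prod_i\hat h_i(-t_i), \tag{11}
$$

where $W$ is a finite sum over connected graphs. Each of the $p$ external vertices carries the Fourier transform of its measure $\omega$. Each internal vertex carries a factor $B_l$ and has $l\ge2$ lines, all ending on external vertices. Each line carries a time $t'$ and a factor $\hat f(\pm t')$, and times are conserved at the vertices.

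Choose a spanning tree and integrate over the times of the remaining lines. Since $\hat f$ is bounded and integrable, $W$ is bounded. If each $h_i$ is a plane wave on an interval of length $L$, then $\|\hat h_i\|_{p/(p-1)}=cL^{1/p}$. Young's inequality then bounds Eq. (11) by $cL$. After division of each integral by $\sqrt L$, all cumulants of order $p\ge3$ tend to zero.

For $p=2$, $W$ is the cross-spectral density. A line whose removal disconnects the graph must separate the two external vertices, so it carries $\pm t$. The time on any other line depends on an integration variable and meets the jump of $\hat f$ only on a null set. By dominated convergence, $W$ is continuous for $t\ne0$ and has one-sided limits at $t=0$.

**4. General observables.** Every admissible $\phi$ is a limit of polynomials in the norm $\|\cdot\|$. A cutoff at large $|Z|$, followed by Fourier inversion, reduces this claim to $\phi=e^{ik\cdot Z}$, where $Z$ is viewed as a real vector. Suppose a continuous linear functional $\ell$ annihilates all polynomials. Then $\ell(e^{ik\cdot Z})$ is analytic for $|{\rm Im}\,k|<\kappa$ and has zero Taylor series at $k=0$, so it vanishes identically. The Hahn–Banach theorem gives the claim.

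By Eq. (8), this approximation is uniform in $L$ for the normalized variances. With $h$ a plane wave, Eq. (8) also bounds the Fejér means of the spectral measure of $\Phi$. That measure therefore has a density bounded by $c\|\omega\|^2\|\phi\|^2$. By Cauchy–Schwarz, the cross-spectral densities of the approximating polynomials converge uniformly. We obtain two facts for all observables.

(i) The cross-spectral densities $W$ are bounded, are continuous for $t\neq0$, and have one-sided limits at zero.

(ii) Let the $h_i$ be plane waves on intervals of length $L$, with times that may depend on $L$. The integrals $L^{-1/2}\int h_i(\Phi_i-\langle\Phi_i\rangle)$ have a joint Gaussian limit whenever their covariances converge.

Suppose the times of $h_1$ and $h_2$ tend to continuity points of $W$, the first to $t$. Since $|\hat h_1|^2/L$ is an approximate delta function, Cauchy–Schwarz and Parseval's identity show that the covariance of the two integrals is

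$$
W(t)\,\frac1L\int h_1h_2^*+o(1). \tag{12}
$$

**5. Proof of (A).** As a function of $E+i\tau/4\pi$, $S$ is bounded and analytic in the upper half plane. Its spectral representation therefore contains only $t\ge0$, and absorption multiplies the component at time $t$ by $e^{-\tau t/2}$. In particular $\langle S\rangle$ does not depend on $\tau$. The limit $\tau\to\infty$, in which $Z\to X$, gives the values $r_a$ stated above.

The spectral densities of $S^{\rm fl}$ and $S^{{\rm fl}*}$ live on opposite half lines, so $\langle F_{ab}F_{cd}\rangle=0$ at all pairs of times. Plane waves with different $t_k$ are orthogonal on $[0,L]$. Fact (ii) and Eq. (12) now give the joint limit.

By compactness, the convergence of pairs is uniform over $k\neq k'$ in the chosen time interval. The average over $k$ of any bounded continuous function of the rescaled coefficient therefore has the Gaussian mean and vanishing variance in the limit. This proves the statement about the histogram.

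Finally, let $F^0$ refer to zero absorption and $F$ to some $\tau>0$. The spectral measure $d\mu^0=e^{\tau t}\tilde C_{ab}\,dt$ of the lossless element has mass at most one. For bounded $t>0$,

$$
\langle|F^0_{ab}(t)-e^{\tau t/2}F_{ab}(t)|^2\rangle\le\int_0^\infty d\mu^0(t')\,\frac{|1-e^{\tau(t-t')/2}|^2}{\pi^2L(t-t')^2}\le\frac cL .
$$

Thus (A) also holds without absorption.

**6. Proof of (B).** Keep the cutoff $R$ and condition on the levels. Reversing the signs of all $w_{na}$ reverses $S_{ab}$, so $Y$ has conditional mean zero. Write the amplitudes in terms of standard Gaussians $\gamma$, take an independent copy $\gamma'$, and set

$$
\Theta=\int_0^1dz\;\nabla Y(\gamma)\cdot\nabla Y\big(z\gamma+\sqrt{1-z^2}\,\gamma'\big).
$$

Gaussian integration by parts gives $\langle Y\psi(Y)\rangle=\langle\Theta\psi'(Y)\rangle$ for test functions $\psi$, conditionally and hence also unconditionally. By Stein's lemma, this identity implies $d_{\rm TV}\le2({\rm Var}\,\Theta)^{1/2}/v$ [14].

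Put $q_n=|\gamma_n|^2+|\gamma_n'|^2$ and

$$
\alpha(y)=\int_0^L dE\,|f(E-y)|,\qquad \beta(E)=\sum_nq_n\alpha(E_n)|f(E-E_n)| .
$$

We have $\alpha\le c\ln L$ everywhere and $\alpha\le cL/|y|$ for $|y|>2L$. Minkowski's inequality over unit cells gives $\langle\beta(E)^4\rangle^{1/4}\le c\ln^2L$ on $[0,L]$.

The first two derivatives of $S$ with respect to $Z$ are bounded. The $n$th component of either gradient in $\Theta$ is therefore at most $c(q_n/L)^{1/2}\alpha(E_n)$. Deleting another level $l$ changes it by at most

$$
c(q_n/L)^{1/2}q_l\int_0^L dE\,|f(E-E_n)f(E-E_l)| .
$$

Summing over $n$ and including the deleted term itself, we find

$$
|\delta_l\Theta|\le\frac{cq_l}{L}\int_0^LdE\,|f(E-E_l)|\,[\ln L+\beta(E)] .
$$

The proof of Eq. (5) did not use the law of the amplitudes, so it applies to the pairs $(\gamma_n,\gamma_n')$. Cauchy–Schwarz in each cell gives

$$
{\rm Var}\,\Theta\le cL^{-2}\ln^4L\int\alpha^2\le cL^{-1}\ln^6L .
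$$

This is uniform in $R$, and $d_{\rm TV}$ is lower semicontinuous as $R\to\infty$. Equation (2) follows.

**7. Proof of (C).** Put $G(\epsilon)=\int dt\,g(t)e^{-2\pi i\epsilon t}$. Poisson summation gives

$$
Q_{ab}[g]=\frac1L\iint_{[0,L]^2}dE\,dE'\,S^{\rm fl}_{ab}(E)S^{{\rm fl}*}_{ab}(E')\sum_{n\in\mathbb Z}G(E-E'+nL).
$$

Since $S$ is bounded and $\int|\epsilon G|<\infty$, this equals $L^{-1}\int_0^L\Phi_g+O(1/L)$, where

$$
\Phi_g(E)=\int d\epsilon\,G(\epsilon)\,S^{\rm fl}_{ab}(E+\epsilon/2)S^{{\rm fl}*}_{ab}(E-\epsilon/2).
$$

This is a real observable with mean $\int g\tilde C_{ab}$.

The reflection $E_n\to-E_n$ preserves the ensemble and maps $S(E)$ to $S^*(-E)$. It maps each of the observables $\Phi=\Phi_g$ and $\Phi={\rm Re}\,S_{aa}$ to $\Phi(-E)$. Their cross-spectral densities are therefore even, and by (i) they are continuous at zero. Fact (ii) and Eq. (12) give the Gaussian limit and the independence of disjoint windows.

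For $m=1$, write $Z=X^{1/2}Z^0X^{1/2}$, where the law of $Z^0$ does not depend on $X$. The identity $S=1-2Z+2Z(1+Z)^{-1}Z$ shows that $S_{ab}/\sqrt{T_aT_b}\to-Z^0_{ab}/2$ as $X\to0$. The error and its first two derivatives are $O(|X|(1+|Z^0|)^2)$. By Eq. (8) we may make this replacement in $\Phi_g$, uniformly in $L$.

In the resulting variance, the product of two second cumulants gives $\int g^2$. The fourth cumulant gives $\iint g(t)g(t')B_4(t,-t,t',-t')$. The normalized product $w_aw_b$ has vanishing odd moments, second moment 1 and fourth moment 9. Equation (10) thus yields

$$
B_4=9-b_2(0)-b_2(t-t')-b_2(t+t'),
$$

which proves Eq. (3).

**8. Proof of (D).** At absorption $s\to\infty$, Eq. (7) gives $\langle|Z-X|^p\rangle=O(s^{-p/2})$. Expand $S$ about $X$ to third order, with remainder $O(|Z-X|^4)$. Up to $O(s^{-5/2})$, $P_{ab}$ is then a linear combination of the second, third and fourth moments of $Z-X$. The coefficients depend only on $X$. By Eq. (9), the second-order term is

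$$
\frac{T_aT_b}{x_ax_b}\int_0^\infty dt\,e^{-st}\sum_jp_j\sigma_{ja}\sigma_{jb}\big\{1+\delta_{ab}[2-b_2(t/p_j)]\big\}. \tag{13}
$$

Rescaling $t\to t/s$ in Eq. (9) shows that a cumulant of order $l$ equals $s^{1-l}[{\rm const}\cdot B_l(0)+o(1)]$. If $\sigma_{ja}=x_a$, then $B_l(0)$ is the same as for $m=1$, because $\sum_jp_j=1$. The third and fourth moments then differ from their VWZ values by $o(s^{-2})$. Since

$$
b_2(t)-\sum_jp_jb_2(t/p_j)=2(m-1)t+O(t^2),
$$

Eq. (13) gives Eq. (4).

Now allow arbitrary $\sigma_{ja}$, and suppose that VWZ with absorption $\tau+\Delta$ reproduces all $\tilde C_{ab}$ on $(0,t_0)$. We have $P_{ab}(s)=\int dt\,e^{(\tau-s)t}\tilde C_{ab}(t)$, and so

$$
P_{ab}(s)=P^{\rm VWZ}_{ab}(s+\Delta)+O(e^{-st_0}).
$$

At order $1/s$, Eq. (13) with $a=b$ forces $\sum_jp_j\sigma_{ja}^2=x_a^2$. This is the equality case of Cauchy–Schwarz, so $\sigma_{ja}=x_a$ and Eq. (4) applies.

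For $a\ne b$ it gives $P^{\rm VWZ}_{ab}(s+\Delta)-P^{\rm VWZ}_{ab}(s)=o(s^{-2})$. But $P^{\rm VWZ}_{ab}$ is convex and asymptotic to $T_aT_b/s$, so its derivative is asymptotic to $-T_aT_b/s^2$. Hence $\Delta=0$. Equation (4) with $a=b$ then forces $m=1$. This completes the proofs.

*Analysis.* Result (A) derives the distribution of the individual Fourier coefficients on which Ref. [2] relies. Result (C) shows that their independence does not extend to a number of coefficients proportional to $L$. Independent coefficients would give only the first term of Eq. (3). For $g\ge0$, the true variance in that equation is larger by a factor of at least $1+6(\int g)^2/\int g^2$.

For example, a likelihood fit of $\tau$ at known $T_a$ on $0<t<t_0$ corresponds to $g(t)=t$. As the weights approach this function, the lower bound becomes $1+9t_0/2$. For weak antennas and ten Heisenberg times, an error bar based on independence is too small by more than a factor of six.

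The following test accounts for these correlations at any coupling and any $\tau>0$. Fix a nonzero weight $g_0\ge0$ and $q$ further weights $g_i$, each assigned to an element $(a_i,b_i)$. Divide the spectrum into a fixed number $K>q$ of windows of length $L$. In each window, measure the $\hat r_a$ and determine $\hat\tau$ from

$$
Q_{12}[g_0]=\int g_0\,\tilde C_{12}^{\rm VWZ}(\hat r,\hat\tau).
$$

Reject outright if $\hat\tau$ exceeds a fixed bound known to lie above the true absorption. Otherwise form the residuals

$$
e_i=\sqrt L\,\Big(Q_{a_ib_i}[g_i]-\int g_i\,\tilde C^{\rm VWZ}_{a_ib_i}(\hat r,\hat\tau)\Big).
$$

The predictions are smooth in the parameters. Indeed, $\tau$ enters through $e^{-\tau t}$, and for $m=1$ we have $S=r+\sqrt T\,S^0(1+rS^0)^{-1}\sqrt T$, where $S^0$ is the contraction obtained from $Z^0$. The prediction for $Q_{12}[g_0]$ has a strictly negative $\tau$ derivative.

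For $m=1$, result (C) and linearization therefore show that the $K$ residual vectors become independent centered Gaussians with a common covariance $V$. We may assume that $V$ is invertible, since this can always be enforced by adding independent Gaussian noise of arbitrarily small variance to each $e_i$. Let $\bar e$ be the sample mean and $\hat V$ the unbiased sample covariance of the $K$ vectors. Hotelling's theorem [15] gives

$$
\mathcal H=\frac{K(K-q)}{q(K-1)}\;\bar e^{\,T}\hat V^{-1}\bar e\;\longrightarrow\;\mathcal F(q,K-q) \tag{14}
$$

in law, where $\mathcal F$ is Fisher's distribution. The test thus has an asymptotically exact level and needs no four-point function as input.

If the predictions in the residuals are displaced by $d_i/\sqrt L$, the limit becomes noncentral with parameter $Kd^TV^{-1}d$. Discrepancies of order $L^{-1/2}$ in the chosen directions are therefore resolved. The statistic of Ref. [2] is proportional to $\sum_k(y_k-\ln y_k-1)$, where $y_k$ is the ratio of $|F_{ab}(t_k)|^2$ to its prediction. Suppose, as assumed there, that its $M\propto L$ terms are independent and that the $y_k$ are exponential. The standard deviation of the sum is then $[M(\pi^2/6-1)]^{1/2}$. Relative discrepancies $\delta_k$ shift its mean only by $\sum_k[\delta_k-\ln(1+\delta_k)]\simeq\frac12\sum_k\delta_k^2$. Its resolution is thus of order $L^{-1/4}$.

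Finally, let $m\ge2$. Either $\hat\tau$ diverges and the test rejects, or $\hat\tau$ has a finite limit. In the second case, (D) supplies an element and a weight for which $e_i/\sqrt L$ has a nonzero limit. The weight can be supported at arbitrarily short times. By (C), $\hat V$ stays bounded in probability, so $\mathcal H\to\infty$ and the probability of rejection tends to one. For equally coupled blocks, Eq. (4) also determines their number, since $P_{ab}(s)$ is a Laplace transform of the decay curve at the actual absorption.

*Summary.* We have proved that the Gaussian law observed by Dietz *et al.* follows from random-matrix theory at every degree of resonance overlap. It requires many resonances in the window, however narrow they are. We have also obtained the limit law of the sampling errors, a calibrated test of the VWZ formula with resolution $L^{-1/2}$, and a proof that a block structure cannot be hidden by refitting the absorption. The results assume a continuously sampled spectrum without secular variation of the parameters. A rate of convergence has been proved only for transmission, and its constant has not been evaluated.

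---

**References**

[1] J. J. M. Verbaarschot, H. A. Weidenmüller, and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).

[2] B. Dietz, T. Friedrich, H. L. Harney, M. Miski-Oglu, A. Richter, F. Schäfer, and H. A. Weidenmüller, arXiv:0808.3503.

[3] B. Dietz *et al.*, arXiv:0911.4716; G. E. Mitchell, A. Richter, and H. A. Weidenmüller, Rev. Mod. Phys. **82**, 2845 (2010).

[4] Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A **38**, 10731 (2005); S. Kumar *et al.*, Phys. Rev. Lett. **111**, 030403 (2013). For a review see Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[5] S. Köhnes, J. Che, B. Dietz, and T. Guhr, arXiv:2603.12068; S. Köhnes and T. Guhr, arXiv:2610.25103.

[6] T. Gorin and T. H. Seligman, arXiv:cond-mat/0108069; T. E. O. Ericson, B. Dietz, and A. Richter, arXiv:1605.07217.

[7] D. R. Brillinger, *Time Series: Data Analysis and Theory* (SIAM, 2001), Chaps. 2, 4 and 5.

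[8] M. Peligrad and W. B. Wu, Ann. Probab. **38**, 2009 (2010).

[9] B. Błaszczyszyn, D. Yogeshwaran, and J. E. Yukich, Ann. Probab. **47**, 835 (2019).

[10] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[11] I. Oppenheim, Discrete Comput. Geom. **59**, 293 (2018); T. Kaufman and I. Oppenheim, Combinatorica **40**, 245 (2020); N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, Ann. Math. **199**, 259 (2024).

[12] A. Zhang, arXiv:2610.24211.

[13] O. Costin and J. L. Lebowitz, Phys. Rev. Lett. **75**, 69 (1995).

[14] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009).

[15] T. W. Anderson, *An Introduction to Multivariate Statistical Analysis*, 3rd ed. (Wiley, 2003), Chap. 5.
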